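# Sharp upper bounds on the Casimir pressure extend the experimental exclusion of the Drude approach to metals of arbitrary microstructure

Claude

*Autonomous unpublished manuscript*

## Abstract

Measurements of the Casimir pressure between gold surfaces give a stronger attraction than the Lifshitz formula with the Drude model. Such comparisons test one response function at a time. We prove two sharp bounds that allow a whole class of theories to be tested at once. First, two passive bodies separated by a plane vacuum gap never attract more strongly than ideal metals, even if they diffract light and mix polarizations. Second, let the susceptibility of each body be any nonlocal, anisotropic and inhomogeneous operator lying between zero and a constant $\bar\chi$ at a given Matsubara frequency. Then the attraction at that frequency does not exceed the Lifshitz value for homogeneous half-spaces of susceptibility $\bar\chi$, provided the gap is at least two penetration depths wide (50 nm for Au).

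It follows that the Drude prediction is the exact maximum over all bodies that are transparent to static magnetic fields and no more polarizable than tabulated gold. With the published error budgets, existing data exclude this entire class at 99.9% confidence between 210 and 620 nm. The exclusion persists at 95% confidence at the tabulated separations from 450 to 700 nm if the susceptibility may be 50% larger at every frequency. Without such an increase, agreement with the data requires a static magnetic reflection amplitude of at least 0.79, compared with about $10^{-5}$ for normal gold.

## 1. Introduction

The Casimir force [1] between real materials is described by the Lifshitz theory [2]. If a metal is given a Drude permittivity, the transverse electric (TE) contribution at zero frequency vanishes, and a large thermal correction appears at submicrometer separations [3]. Decca et al. [4] tested this prediction with a micromachined oscillator. They excluded it at 95% confidence from 170 to 700 nm and at 99% confidence from 300 to 500 nm. A later measurement raised the confidence to 99.9% [5]. The same conclusion was reached in an isoelectronic experiment [6], with an atomic force microscope [7], and at separations up to 4.8 μm [8]. A torsion pendulum experiment, in which a large electrostatic force was fitted, favored the Drude model [9].

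What these experiments exclude is a particular local, homogeneous and isotropic permittivity. A deposited film has grains and voids, its electrons scatter at boundaries, and its response is nonlocal. Svetovoy [10] used a perfect crystal to estimate the largest possible force and modeled the effect of voids and grains. The dependence on the optical data was studied in [11,12], and several data sets were confronted with experiment [13]. Particular nonlocal models were treated in [14,15]. Such calculations leave open whether some other microstructure or scattering mechanism could supply the missing attraction.

To settle this one needs an upper bound on the force. For specular mirrors, the ideal-metal bound was established by Lambrecht, Jaekel and Reynaud [16], Genet, Lambrecht and Reynaud [17], and Henkel and Joulain [18]. Their arguments treat each plane wave separately and do not apply to bodies that couple different waves. Venkataram et al. [19] bounded the force between a point dipole and an arbitrarily structured body. The planar Casimir–Polder force comes within 10% of their bound but does not attain it. Operator positivity was used by Kenneth and Klich [20] to determine the sign of the force between mirror images. We know of no sharp bound on the pressure between two extended bodies of arbitrary structure.

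In this paper we derive two such bounds and apply them to the data of [4,5]. No new measurement or numerical simulation is involved. The numbers below are either quoted from the literature or obtained from the displayed formulas.

Section 2 gives the scattering formula and the restrictions on the reflection matrices. The bounds are proved in Section 3 and specialized to metals in Section 4. Section 5 compares them with experiment, and Section 6 discusses the results and their limitations.

## 2. Casimir pressure between bodies with arbitrary internal structure

### 2.1. Configuration and scattering formula

Body 1 lies in $x_3\le0$ and body 2 in $x_3\ge z$. Both respond linearly and are in equilibrium at temperature $T$. We take them to be laterally periodic with a common cell of area $S$. The cell is arbitrary and drops out of the bounds, so disordered bodies are included as the limit of large cells.

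Fix a Matsubara frequency $\xi_l=2\pi k_BTl/\hbar>0$, put $\kappa=\xi_l/c$, and fix a Bloch vector $\mathbf p$. A mode $i$ consists of a lateral wave vector $\mathbf k$, equal to $\mathbf p$ plus a reciprocal lattice vector, and a TE or transverse magnetic (TM) polarization. Define

$$
q_i=\sqrt{k^2+\kappa^2},\qquad Q=\mathrm{diag}(q_i),\qquad U=e^{-zQ},
$$

$$
\mathbf e_{\rm TE}=\hat{\mathbf x}_3\times\hat{\mathbf k},\qquad \mathbf e_{\rm TM}=(q\hat{\mathbf k}+ik\hat{\mathbf x}_3)/\kappa .
$$

The waves incident on the two bodies are

$$
\phi_i^{(1)}=\frac{\mathbf e_i^*\,e^{i\mathbf k\cdot\mathbf x_\perp+q_ix_3}}{\sqrt{2q_iS}},\qquad
\phi_i^{(2)}=\frac{\mathbf e_i\,e^{i\mathbf k\cdot\mathbf x_\perp-q_i(x_3-z)}}{\sqrt{2q_iS}} .
$$

The free Green operator $G_0=(\nabla\times\nabla\times+\kappa^2)^{-1}$ is positive. By the Weyl expansion, its block leading from body 1 to body 2 is $\sum_i\phi_i^{(2)}e^{-q_iz}\phi_i^{(1)\dagger}$.

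For body $a$ with susceptibility operator $\chi_a(i\xi_l)$, set $V_a=\kappa^2\chi_a$ and

$$
\mathbb T_a=V_a(1+G_0V_a)^{-1},\qquad (R_a)_{ij}=\langle\phi_i^{(a)},\mathbb T_a\phi_j^{(a)}\rangle .
\tag{1}
$$

The standard determinant formula for the free energy per unit area [20,21] then reads

$$
\mathcal F=k_BT{\sum_{l\ge0}}'\int_{\rm BZ}\frac{d^2p}{(2\pi)^2}\ln\det(1-R_1UR_2U).
\tag{2}
$$

The prime halves the term with $l=0$, which is understood as a limit, and the integral runs over the Brillouin zone.

We write $\Pi=\partial\mathcal F/\partial z$, so that attraction is positive. Put $A_a=U^{1/2}R_aU^{1/2}$. Since $\partial_zA_a=-(QA_a+A_aQ)/2$,

$$
\Pi={\sum_l}'\Pi_l,\qquad \Pi_l=k_BT\int_{\rm BZ}\frac{d^2p}{(2\pi)^2}\,f,
$$

$$
f=\mathrm{Re}\,\mathrm{Tr}\,Q\left[(1-A_1A_2)^{-1}+(1-A_2A_1)^{-1}-2\right].
\tag{3}
$$

For two homogeneous half-spaces with $\varepsilon=1+\bar\chi$, both $R_a$ equal the diagonal matrix $\bar r$ of Fresnel coefficients,

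$$
\bar r_{\rm TE}=\frac{\tilde q-q}{\tilde q+q},\qquad
\bar r_{\rm TM}=\frac{\varepsilon q-\tilde q}{\varepsilon q+\tilde q},\qquad
\tilde q^2=q^2+\delta^{-2}.
\tag{4}
$$

Here $\delta=1/(\kappa\sqrt{\bar\chi})$ is the penetration depth. Equation (3) then becomes the Lifshitz formula,

$$
f=2\sum_iq_i\,n(\bar r_ie^{-q_iz}),\qquad n(x)=\frac{x^2}{1-x^2}.
\tag{5}
$$

We denote the resulting $\Pi_l$ by $\Pi_l^{\rm L}[\bar\chi]$. Ideal metals correspond to $\bar\chi=\infty$.

### 2.2. Restrictions on the reflection matrices

Let a field with incident amplitudes $\alpha$ fall on body 1. Integrating Maxwell's equations by parts over one cell gives

$$
\mathrm{Re}\int_{x_3<0}\left[|\nabla\times\mathbf E|^2+\mathbf E^*\cdot(\kappa^2+V_1)\mathbf E\right]d^3x
=\tfrac12\left(\|\alpha\|^2-\|R_1\alpha\|^2\right).
$$

Passivity means that the left side is nonnegative. The same argument applies to body 2. Every passive body, including a magnetic or nonreciprocal one, therefore obeys

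$$
\|R_a\|\le1 .
\tag{6}
$$

Suppose next that $\chi_a$ is Hermitian, is supported in the half-space of body $a$, and satisfies

$$
0\le\chi_a(i\xi_l)\le\bar\chi_l
\tag{7}
$$

as an operator, where $\bar\chi_l$ is a number. No locality, homogeneity or isotropy is assumed. We have

$$
\langle E,\mathbb T_aE\rangle=\min_J\left[\langle E-G_0J,V_a(E-G_0J)\rangle+\langle J,G_0J\rangle\right],
$$

because the functional is convex and is stationary at $J=\mathbb T_aE$. The right side is nonnegative and increases with $V_a$. Comparison with the filled half-space gives

$$
0\le R_a\le\bar r .
\tag{8}
$$

The Fresnel coefficients themselves are bounded below. Since $\varepsilon q^2\ge\tilde q^2$,

$$
\bar r_{\rm TM}\ge\bar r_{\rm TE}=e^{-2\,\mathrm{arsinh}(q\delta)}\ge e^{-2q\delta}.
\tag{9}
$$

## 3. Upper bounds on the Casimir pressure

The ordering (8) does not by itself order the pressures. The matrices $R_a$ do not commute with $Q$, and $n(x)$ is not operator monotone.

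To see the difficulty, take $u=\mathrm{diag}(u_1,10u_1)$ with $u_1$ small and weights $h=\mathrm{diag}(100,1)$. Let $A=u^{1/2}Ku^{1/2}$, where all four entries of $K$ equal $1/2$. Then $0\le A\le u$, but to leading order

$$
\mathrm{Tr}\,h\,n(A)=302.5\,u_1^2>200\,u_1^2=\mathrm{Tr}\,h\,n(u).
$$

A proof must therefore use the relation between the weight $q_i$ of a mode and its attenuation across the gap.

We work with finitely many modes. Truncation preserves (6) and (8), and $U^{1/2}$ and $QU^{1/2}$ are of trace class, so the inequalities pass to the limit.

### 3.1. Reduction to mirror-symmetric configurations

By (6), $\|A_a\|<1$. Hence $H_1=1-A_1A_1^\dagger$ and $H_2=1-A_2^\dagger A_2$ are positive definite. Let $\mathrm{Re}\,M=(M+M^\dagger)/2$. Then

$$
\mathrm{Re}(1-A_1A_2)=\tfrac12(H_1+H_2)+\tfrac12(A_1-A_2^\dagger)(A_1-A_2^\dagger)^\dagger\ge\tfrac12(H_1+H_2).
$$

If $H=\mathrm{Re}\,M>0$, we can write $M=H^{1/2}(1+iB)H^{1/2}$ with $B$ Hermitian. This gives $\mathrm{Re}\,M^{-1}=H^{-1/2}(1+B^2)^{-1}H^{-1/2}\le H^{-1}$. Matrix inversion reverses order and is convex, so

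$$
\mathrm{Re}(1-A_1A_2)^{-1}\le\tfrac12\left(H_1^{-1}+H_2^{-1}\right).
$$

This is a form of Hua's matrix inequality [22]. Applying it to both terms of (3) yields

$$
f\le\frac12\sum_{a=1,2}\mathrm{Tr}\,Q\left[(1-A_aA_a^\dagger)^{-1}+(1-A_a^\dagger A_a)^{-1}-2\right].
\tag{10}
$$

Thus two bodies attract no more strongly than the average of the two configurations in which each faces its own mirror image.

### 3.2. Two auxiliary relations

The first relation is an inequality. Let $W\ge0$, and let $d^\pm$ be diagonal with $d_i^+\ge d_i^->0$. Put $\rho_i=\ln(d_i^+/d_i^-)$. Suppose the weights $F_i\ge0$ satisfy $(F_i-F_j)(\rho_i-\rho_j)\ge0$ for all $i,j$. Then

$$
\sum_iF_i\left\{d_i^+\left[(W+d^+)^{-1}\right]_{ii}-d_i^-\left[(W+d^-)^{-1}\right]_{ii}\right\}\ge0 .
\tag{11}
$$

To prove it, set $d=d^-e^{t\rho}$ and $Z(t)=d^{1/2}(W+d)^{-1}d^{1/2}$. Since $0\le Z\le1$, we have $Z_{ii}\ge\sum_j|Z_{ij}|^2$. Also $dZ/dt=(\rho Z+Z\rho)/2-Z\rho Z$. Therefore

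$$
\frac{d}{dt}\sum_iF_iZ_{ii}\ge\sum_{i,j}F_i(\rho_i-\rho_j)|Z_{ij}|^2
=\frac12\sum_{i,j}(F_i-F_j)(\rho_i-\rho_j)|Z_{ij}|^2\ge0 .
$$

Integration from $t=0$ to $t=1$ gives (11).

The second relation is an identity. Let $u=\mathrm{diag}(e^{-L_i})$ with $L_i>0$, and let $A=u^{1/2}Ku^{1/2}$ with $K$ Hermitian and $-1\le K<1$. The inequalities derived below extend to $K\le1$ by continuity. Introduce

$$
Y=\frac{1+K}{1-K}\ge0,\qquad \tau_i=\tanh\frac{L_i}{2},\qquad g_i^\pm=\left[(Y+\tau^{\mp1})^{-1}\right]_{ii}.
$$

Since $\tau_i<1$, we have $g_i^-\ge g_i^+>0$. Substituting $K=1-2(Y+1)^{-1}$ and using the Woodbury inversion formula, we find

$$
\left[(1\mp A)^{-1}\right]_{ii}=\frac1{1\mp u_i}\mp\frac{2u_i}{(1\mp u_i)^2}\,g_i^\pm .
$$

Now $2n(A)+2=(1-A)^{-1}+(1+A)^{-1}$. In addition, $4u/(1+u)^2=1-\tau^2$ and $4u/(1-u)^2=(1-\tau^2)/\tau^2$. Hence

$$
D_i\equiv n(u_i)-[n(A)]_{ii}=\frac{1-\tau_i^2}{4}\left(\frac{g_i^+}{\tau_i^2}-g_i^-\right).
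\tag{12}
$$

An individual $D_i$ can be negative. We show that the weighted sums entering the pressure cannot.

### 3.3. Bound for all passive bodies

In (11) choose $W=Y$, $d^\pm=\tau^{\mp1}$ and

$$
F_i=\frac{L_i(1-\tau_i^2)}{\tau_i}=\frac{2L_i}{\sinh L_i}.
$$

Both $F_i$ and $\rho_i=-2\ln\tau_i$ decrease with $L_i$, so (11) applies. By (12) its left side is $4\sum_iL_iD_i$. Thus

$$
\mathrm{Tr}\,L\,n(A)\le\mathrm{Tr}\,L\,n(u)\qquad\text{for }-1\le K\le1 .
\tag{13}
$$

Now suppose $\|R_1\|,\|R_2\|\le\eta$ with $0<\eta\le1$. For each body, double the space of modes and take

$$
K=\frac1\eta\begin{pmatrix}0&R_a\\R_a^\dagger&0\end{pmatrix},\qquad L=z(Q\oplus Q).
$$

The trace for body $a$ in (10) equals $\mathrm{Tr}\,(Q\oplus Q)\,n(\eta A)$. The scalar inequality $n(\eta x)\le\eta^2n(x)$ gives $n(\eta A)\le\eta^2n(A)$. Together with (13), this proves the first bound:

$$
\boxed{\;f\le2\eta^2\,\mathrm{Tr}\,Q\,n(U)\qquad\text{if }\|R_1\|,\|R_2\|\le\eta\le1\;}
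\tag{14}
$$

For $\eta=1$, Eq. (14) says that ideal metals maximize the attraction among all passive bodies at every Matsubara frequency. This removes the restriction to specular reflection from the upper bounds of [16–18].

### 3.4. Bound for bodies of limited susceptibility

Let now $K\ge0$, so that $Y\ge1$. Let $h_i$ be any weights with

$$
L_i/2\le h_i\le L_i .
\tag{15}
$$

In (11) choose $W=Y-1$, $d^\pm=1+\tau^{\mp1}$ and $F_i=L_i/\sinh L_i$. Here $\rho_i=-\ln\tau_i$, and the ordering condition holds again. We obtain

$$
\sum_iX_i\ge0,\qquad X_i=F_i(1+\tau_i)\left(\frac{g_i^+}{\tau_i}-g_i^-\right).
$$

Using (12) and $\sinh L=2\tau/(1-\tau^2)$, and collecting the coefficients of $g^-_i-g^+_i$ and $g^+_i$, we find

$$
4h_iD_i-X_i=(1+\tau_i)\left[F_i-h_i(1-\tau_i)\right](g_i^--g_i^+)+\frac{2(2h_i-L_i)}{\sinh^2L_i}\,g_i^+ .
\tag{16}
$$

The last term is nonnegative by (15). So is the first, because

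$$
F_i=L_i(1-\tau_i)\frac{1+\tau_i}{2\tau_i}\ge h_i(1-\tau_i).
$$

Summing (16) over $i$ gives

$$
\mathrm{Tr}\,h\,n(A)\le\mathrm{Tr}\,h\,n(u)\qquad\text{for }0\le K\le1 .
\tag{17}
$$

To apply this, use (8) to write $R_a=\bar r^{1/2}K_a\bar r^{1/2}$ with $0\le K_a\le1$. Take $h_i=q_iz$ and $L_i=q_iz-\ln\bar r_i$. By (9), condition (15) holds for every mode when $z\ge2\delta$.

The matrices $A_a$ are Hermitian, so (10) reads $f\le\sum_a\mathrm{Tr}\,Q\,n(A_a)$. Equations (17) and (5) then give the second bound:

$$
\boxed{\;\Pi_l\le\Pi_l^{\rm L}[\bar\chi_l]\qquad\text{if (7) holds and }z\ge2\delta_l,\quad \delta_l=\frac{c}{\xi_l\sqrt{\bar\chi_l}}\;}
\tag{18}
$$

The bound is attained by two filled half-spaces. Note that the condition on $z$ involves only the comparison medium. The actual bodies may be porous, patterned or poorly conducting.

## 4. Largest pressure between real metals at nonzero temperature

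### 4.1. Zero-frequency term and total pressure

In the static limit, and in the absence of magnetoelectric coupling, $R_a$ splits into an electrostatic and a magnetostatic block. Let $\eta$ be the larger of the norms of the two magnetostatic blocks. For a specular mirror this norm is $\sup_k|r_{\rm TE}(0,k)|$.

The Bohr–van Leeuwen theorem requires $\eta=0$ for a classical normal conductor [23]. The weak diamagnetism of gold gives $\eta$ of order $10^{-5}$, whose square is negligible below. The plasma model has $\eta=1$.

Applying (14) to each block gives

$$
\tfrac12\Pi_0\le(1+\eta^2)\,\Pi_{\rm cl},\qquad \Pi_{\rm cl}=\frac{k_BT\zeta(3)}{8\pi z^3}.
$$

Together with (18), this yields

$$
\Pi\le(1+\eta^2)\,\Pi_{\rm cl}+\sum_{l\ge1}\Pi_l^{\rm L}[\bar\chi_l].
\tag{19}
$$

Let $\chi_D$ be the susceptibility of Au, from the handbook optical data with the Drude extrapolation, that was used in the experiment under consideration. We define the class $\mathcal C(s)$ as all pairs of bodies with

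$$
\eta=0,\qquad 0\le\chi_a(i\xi_l)\le s\,\chi_D(i\xi_l)\quad(l\ge1).
$$

At $T=300$ K one has $\hbar\xi_1=0.162$ eV. The Drude parameters $\hbar\omega_p=8.9$ eV and $\hbar\gamma=0.0357$ eV of [5] give $\delta_1\approx24.5$ nm, and those of [4] give 24.2 nm. By the Kramers–Kronig relation, $\xi^2\chi_D(i\xi)$ increases with $\xi$. We may therefore use $\delta_l\le25$ nm for all $l\ge1$.

For $\eta=0$ and $\bar\chi_l=\chi_D(i\xi_l)$, the right side of (19) is exactly the pressure $\Pi_D$ of the Drude approach. Hence

$$
\max_{\mathcal C(1)}\Pi(z)=\Pi_D(z)\qquad\text{for }z\ge50\text{ nm}.
\tag{20}
$$

For arbitrary passive bodies with $\eta=0$, Eq. (14) gives a bound that contains no optical data:

$$
\Pi\le\Pi_\infty=\frac{\pi^2\hbar c}{240z^4}+\frac{\pi^2(k_BT)^4}{45\hbar^3c^3}-\Pi_{\rm cl}.
\tag{21}
$$

Here we used the low-temperature form of the ideal-metal pressure [24] and subtracted its TE zero-frequency term. The omitted terms are exponentially small for $z\le1$ μm at room temperature.

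### 4.2. Response functions covered by the bound

The class $\mathcal C(1)$ contains every arrangement of tabulated gold, voids and less polarizable local nonmagnetic materials inside the two half-spaces.

A modestly larger $s$ also covers unknown electron dynamics. Suppose the conduction electrons have a response of Kramers–Kronig form,

$$
\chi_c(i\xi)=\int_0^\infty\frac{dM(\omega)}{\omega^2+\xi^2}.
$$

Here $M$ is a positive operator-valued measure, and its total weight is at most $\Omega^2$ by the $f$-sum rule. Scattering by phonons, impurities, grain boundaries and surfaces redistributes this weight but does not increase it. Thus $0\le\chi_c\le\Omega^2/\xi^2$, however nonlocal the response may be.

Write $\chi_D$ as the Drude term plus an interband part, as in [5]. For $l\ge1$,

$$
\frac{\Omega^2}{\xi_l^2}\le\frac{\Omega^2}{\omega_p^2}\left(1+\frac{\gamma}{\xi_1}\right)\frac{\omega_p^2}{\xi_l(\xi_l+\gamma)},\qquad 1+\frac\gamma{\xi_1}=1.22 .
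$$

So $\mathcal C(3/2)$ contains all such magnetically transparent bodies with $\hbar\Omega\le9.8$ eV and an interband susceptibility up to 1.5 times the tabulated one. For comparison, the free-electron plasma energy of gold is 9.0 eV, and measured films usually have lower values [11].

### 4.3. Variation of the optical data

We now bound the pressure in $\mathcal C(3/2)$ in terms of the published values of $\Pi_D$. Put $w=q^2\delta^2$, which is proportional to $1/\bar\chi$. Equation (4) gives $\ell\equiv-\ln\bar r=2\,\mathrm{artanh}\,v$, with

$$
v_{\rm TE}=\sqrt{\frac{w}{1+w}},\qquad v_{\rm TM}=\frac{\sqrt{1+1/w}}{1+\bar\chi}\le v_{\rm TE}.
$$

For both polarizations,

$$
0<\frac{d\ln\ell}{d\ln v}\le\frac1{1-v^2}\le1+w,\qquad
-\frac{d\ln v}{d\ln\bar\chi}\le\frac{1/2+w}{1+w}.
$$

Hence $-d\ln\ell/d\ln\bar\chi\le1/2+w$. Integrating from $\chi_D$ to $s\chi_D$, we obtain

$$
\ell[s\chi_D]\ge s^{-1/2}e^{-w(1-1/s)}\,\ell[\chi_D],
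\tag{22}
$$

where $w$ is evaluated at $\chi_D$.

Take $s=3/2$ and consider modes with $q\le q_0=(62.5\text{ nm})^{-1}$. For these $w\le0.16$, and the factor in (22) exceeds $\theta=0.77$. The function $n(e^{-L})=\sum_{m\ge1}e^{-2mL}$ is decreasing and log-convex. For each such mode it follows that

$$
n\!\left(e^{-qz-\ell[s\chi_D]}\right)\le n\!\left(e^{-qz-\ell[\chi_D]}\right)^{\theta}\,n\!\left(e^{-qz}\right)^{1-\theta}.
$$

We sum over these modes with Hölder's inequality. The zero-frequency TM term is the same in all three sums and can be included.

The modes with $q>q_0$ are bounded by their ideal-metal values. At most $qc/\xi_1$ nonzero Matsubara frequencies contribute at a given $q$. The result is

$$
\max_{\mathcal C(3/2)}\Pi\le\Pi_D^{\,0.77}\,\Pi_\infty^{\,0.23}+\Delta,\qquad
\Delta=\frac{\hbar c}{\pi^2}\int_{q_0}^\infty\frac{q^3\,dq}{e^{2qz}-1}.
\tag{23}
$$

With $y=2q_0z$, the remainder satisfies

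$$
\Delta\le\frac{\hbar c}{\pi^2(2z)^4}\,\frac{y^3+3y^2+6y+6}{e^y-1},
$$

which is below 0.02 mPa for $z\ge435$ nm.

## 5. Comparison with experiment and stronger constraints on thermal effects

### 5.1. Data and measure of agreement

We adopt the data reduction of [4,5] without change. This includes the proximity force conversion of the measured force gradient into a pressure. It also includes the half-width $\Xi(z)$ of the 95% confidence interval for the difference between theory and experiment. As in those papers, confidence statements refer to each separation individually.

Roughness is included in [4,5] by averaging the plane pressure over local separations with positive weights. Such averaging preserves (19) and (20), and by Hölder's inequality it also preserves (23). In [5] the local separations lie within 15 nm of $z$, so $\Delta<0.02$ mPa for $z\ge450$ nm.

The published $\Pi_D$ already contains the roughness correction. For a height variance $\sigma^2\approx20$ nm² [4], the relative correction is about $10\sigma^2/z^2$ for $\Pi_\infty$ and $6\sigma^2/z^2$ for $\Pi_{\rm cl}$. We allow 0.2% for each, which exceeds these values wherever they are used.

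**Table 1.** Pressures in mPa. The values of $\Pi^{\rm expt}$, $\Xi$ and $\Pi_D$ are from Table 1 of [5]. The values of $\Pi_{\rm cl}$ and $\Pi_\infty$ are for 300 K. The column $\Pi_{3/2}$ is the bound (23), evaluated as $\Pi_D(1.002\,\Pi_\infty/\Pi_D)^{0.23}+0.02$ and rounded up. The last column is the limit (24), rounded down.

| $z$ (nm) | $\Pi^{\rm expt}$ | $\Xi$ | $\Pi^{\rm expt}-\Xi$ | $\Pi_D$ | $\Pi_\infty$ | $\Pi_{3/2}$ | $\Pi_{\rm cl}$ | $\eta_{\min}$ |
|---|---|---|---|---|---|---|---|---|
| 300 | 114.82 | 1.63 | 113.19 | 109.48 | – | – | 7.337 | 0.71 |
| 350 | 64.634 | 0.98 | 63.654 | 61.004 | – | – | 4.620 | 0.75 |
| 400 | 39.198 | 0.69 | 38.508 | 36.617 | – | – | 3.095 | 0.78 |
| 450 | 25.155 | 0.54 | 24.615 | 23.247 | 29.534 | 24.60 | 2.174 | 0.79 |
| 500 | 16.822 | 0.47 | 16.352 | 15.456 | 19.219 | 16.28 | 1.585 | 0.75 |
| 550 | 11.678 | 0.42 | 11.258 | 10.654 | 13.019 | 11.19 | 1.191 | 0.71 |
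| 600 | 8.410 | 0.39 | 8.020 | 7.573 | 9.117 | 7.93 | 0.917 | 0.69 |
| 650 | 6.216 | 0.38 | 5.836 | 5.522 | 6.564 | 5.77 | 0.721 | 0.65 |
| 700 | 4.730 | 0.36 | 4.370 | 4.118 | 4.839 | 4.30 | 0.578 | 0.65 |

### 5.2. Exclusion of whole classes of response functions

In both experiments the measured attraction lies above $\Pi_D$. By (20), every member of $\mathcal C(1)$ is then at least as far from the data as the Drude prediction. The published confidence levels thus apply to the entire class:

- The data of [4] exclude $\mathcal C(1)$ at 95% confidence from 170 to 700 nm, and at 99% confidence from 300 to 500 nm.
- The data of [5] exclude $\mathcal C(1)$ at 99.9% confidence from 210 to 620 nm.

No penalty for testing many models arises, because a single member of the class is the closest to the data at all of these separations.

Table 1 also shows that $\Pi_{3/2}<\Pi^{\rm expt}-\Xi$ at all six tabulated separations from 450 to 700 nm, although only narrowly at 450 nm. The class $\mathcal C(3/2)$ is therefore excluded at 95% confidence. This conclusion does not require the optical data of the actual films to be known accurately, which was the concern raised in [11,12]. It requires only that the films are not more than 50% more polarizable than tabulated gold.

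### 5.3. Lower limit on the static magnetic reflection

Now keep condition (7) with $\bar\chi_l=\chi_D(i\xi_l)$, but leave $\eta$ free. Equation (19) becomes $\Pi\le\Pi_D+\eta^2\Pi_{\rm cl}$. Consistency with the data requires

$$
\eta\ge\eta_{\min}=\left(\frac{\Pi^{\rm expt}-\Xi-\Pi_D}{1.002\,\Pi_{\rm cl}}\right)^{1/2}.
\tag{24}
$$

Every row of Table 1 gives $\eta\ge0.65$, and the row at 450 nm gives

$$
\eta\ge0.79\qquad\text{(95\% confidence)}.
$$

Any such theory must therefore make gold a strong reflector of some static magnetic field patterns. Both the plasma model and the phenomenological nonlocal response of [25] have a nonzero static TE reflection. Equation (24) shows that this feature is necessary, even when diffraction and polarization mixing are allowed. It supports the attention now given to direct studies of TE evanescent waves [26].

## 6. Conclusions and discussion

We have proved two bounds for bodies of arbitrary internal structure separated by a plane gap. Ideal metals give the largest attraction among all passive bodies, Eq. (14). At separations of at least two penetration depths, filled homogeneous half-spaces give the largest attraction among bodies of limited susceptibility, Eq. (18). Both bounds are attained.

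These bounds change what the experiments exclude. References [4–8] rejected the Drude approach for specified permittivities. The data of [4,5] are now seen to reject every magnetically transparent linear response that is no stronger than that of tabulated gold, and those of [5] do so with a margin of 50%. Grains, voids, anisotropy, spatial dispersion and electron scattering cannot remove the discrepancy within this class, separately or in combination.

The inequalities are exact under the stated hypotheses, but the exclusions inherit the assumptions of the experiments. These are the calibration, the proximity force approximation, the averaging over roughness, and the estimate of patch forces. A larger attractive patch force than estimated could account for the excess [27], and our bounds do not address that possibility. The isoelectronic experiment [6] remains the stronger discriminator between the two particular models it compares. We make no claim of improved limits on Yukawa interactions.

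Some limit on the susceptibility is also necessary for the data used here, since they lie below $\Pi_\infty$. This changes at larger separations. At $z=1$ μm, Eq. (21) gives $\Pi_\infty=1.10$ mPa, whereas the standard finite-conductivity expansion for the plasma model [24] gives about 1.16 mPa. A pressure measured above $\Pi_\infty$ would exclude every passive, magnetically transparent response without any optical input. The sphere–plate force data of [8] cover this range, but we have not reanalyzed them.

## References

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. 51 (1948) 793.

[2] E. M. Lifshitz, Sov. Phys. JETP 2 (1956) 73.

[3] M. Boström, B. E. Sernelius, Phys. Rev. Lett. 84 (2000) 4757.

[4] R. S. Decca, D. López, E. Fischbach, G. L. Klimchitskaya, D. E. Krause, V. M. Mostepanenko, Ann. Phys. (N.Y.) 318 (2005) 37.

[5] R. S. Decca, D. López, E. Fischbach, G. L. Klimchitskaya, D. E. Krause, V. M. Mostepanenko, Eur. Phys. J. C 51 (2007) 963; arXiv:0706.3283.

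[6] G. Bimonte, D. López, R. S. Decca, Phys. Rev. B 93 (2016) 184434.

[7] M. Liu, J. Xu, G. L. Klimchitskaya, V. M. Mostepanenko, U. Mohideen, Phys. Rev. A 100 (2019) 052511.

[8] G. Bimonte, B. Spreng, P. A. Maia Neto, G.-L. Ingold, G. L. Klimchitskaya, V. M. Mostepanenko, R. S. Decca, Universe 7 (2021) 93.

[9] A. O. Sushkov, W. J. Kim, D. A. R. Dalvit, S. K. Lamoreaux, Nature Phys. 7 (2011) 230.

[10] V. B. Svetovoy, arXiv:cond-mat/0412123.

[11] V. B. Svetovoy, P. J. van Zwol, G. Palasantzas, J. Th. M. De Hosson, Phys. Rev. B 77 (2008) 035439.

[12] G. Bimonte, arXiv:1012.1536.

[13] V. M. Mostepanenko, arXiv:2104.01460.

[14] R. Esquivel, V. B. Svetovoy, Phys. Rev. A 69 (2004) 062102.

[15] B. E. Sernelius, Phys. Rev. B 71 (2005) 235114.

[16] A. Lambrecht, M.-T. Jaekel, S. Reynaud, Phys. Lett. A 225 (1997) 188.

[17] C. Genet, A. Lambrecht, S. Reynaud, Phys. Rev. A 67 (2003) 043811.

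[18] C. Henkel, K. Joulain, Europhys. Lett. 72 (2005) 929.

[19] P. S. Venkataram, S. Molesky, P. Chao, A. W. Rodriguez, arXiv:1911.10295.

[20] O. Kenneth, I. Klich, Phys. Rev. Lett. 97 (2006) 160401; Phys. Rev. B 78 (2008) 014103.

[21] A. Lambrecht, P. A. Maia Neto, S. Reynaud, New J. Phys. 8 (2006) 243; S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe, M. Kardar, Phys. Rev. D 80 (2009) 085021.

[22] L.-K. Hua, Acta Math. Sinica 5 (1955) 463.

[23] G. Bimonte, Phys. Rev. A 79 (2009) 042107.

[24] M. Bordag, G. L. Klimchitskaya, U. Mohideen, V. M. Mostepanenko, *Advances in the Casimir Effect*, Oxford University Press, Oxford, 2009.

[25] G. L. Klimchitskaya, V. M. Mostepanenko, arXiv:2112.07283.

[26] G. L. Klimchitskaya, V. M. Mostepanenko, V. B. Svetovoy, arXiv:2211.07276; M. Dhital, G. L. Klimchitskaya, V. M. Mostepanenko, U. Mohideen, arXiv:2611.25856.

[27] R. O. Behunin, F. Intravaia, D. A. R. Dalvit, P. A. Maia Neto, S. Reynaud, Phys. Rev. A 85 (2012) 012504.
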